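\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\BIS}{\textup{\#BIS}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\poly}{poly}

\title{Sampling on Unbalanced Bipartite Graphs: from a Multiplicative
Imbalance to a Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Jiang, Lei, Wang, and Zhang~\cite{HJL26} proved that single-site annealing
samples a nearly uniform independent set of a $(d,D)$-biregular bipartite
graph in polynomial time, provided that $D\ge(1+\delta)d$ for a fixed
$\delta>0$ and $D$ is large. We show that a logarithmic gap between the degrees
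is enough for efficient sampling. Unless \BIS{} has an FPRAS, our condition on
the gap is optimal up to an additive constant.

If $D-d\ge\log_2D+2$, we draw an exactly uniform independent set in expected
time $O(|E|)$. The constant is absolute, and the degrees may grow with the
graph. If the inequality is strict, the annealing algorithm of~\cite{HJL26}
also runs in polynomial time for fixed degrees. Conversely, if $D\ge64$ and
$0\le D-d\le\log_2D-2$, then approximate counting and sampling on
$(d,D)$-biregular graphs are \BIS-hard.

The algorithmic results rest on a new bound for the total weight of connected
defects. Its proof uses a one-step convexity inequality in place of graph
containers. It allows irregular graphs and unequal fugacities, and it gives an
exact procedure for generating the defects.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a bipartite graph $G=(L,R,E)$ on $N$ vertices, we want to draw one of its
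independent sets uniformly at random. The associated counting problem is
\BIS~\cite{DGGJ04}. It is not known to have a fully polynomial randomized
approximation scheme (FPRAS), nor is it known to be NP-hard to approximate. The
difficulty comes from two competing phases. In each region of the graph, an
independent set may lie mostly in $L$ or mostly in $R$.

Unequal degrees bias this competition. Call $G$ \emph{$(d,D)$-biregular} if all
degrees in $L$ equal $d$ and all degrees in $R$ equal $D$. When $D>d$, each
nonempty subset of $R$ is smaller than its neighborhood, which favors $L$.
Cannon and Perkins~\cite{CP20} obtained a sampler for $D\ge7d\log d$. In the
principal application of their transport theory of annealing, He, Jiang, Lei,
Wang, and Zhang~\cite[Section~8.3]{HJL26} weakened this requirement to
$D\ge(1+\delta)d$, for fixed $\delta>0$ and $D\ge D_0(\delta)$. The gap $D-d$
is then still linear in the degree, so we ask:
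\begin{quote}
\emph{How large must the gap between the two degrees be for sampling to become
efficient?}
\end{quote}

A heuristic suggests the answer. A copy of $K_{D,d}$ is in the $R$-phase with
probability about $2^{-(D-d)}$. After a small modification, it can be joined to
about $D$ further copies, and it influences each of them. Thus $D2^{-(D-d)}$
should act as a branching number. We prove that this quantity determines the
complexity of the problem, apart from a bounded range of values.

\subsection{Algorithmic results: exact sampling and annealing}

\begin{theorem}[Exact sampling at a logarithmic gap, informal]
\label{thm:intro-exact}
If $D-d\ge\log_2D+2$, then a uniform independent set of any $(d,D)$-biregular
bipartite graph can be sampled exactly in expected time $O(|E|)$. The number of
independent sets has an FPRAS, and for fixed $D$ it has a deterministic
approximation scheme (FPTAS).
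\end{theorem}

Theorem~\ref{thm:exact} is the full version. It assumes only that degrees are
at most $d$ in $L$ and at least $D\ge2$ in $R$, and it allows any fugacities
$\lambda_L,\lambda_R>0$ on the two sides that satisfy
\begin{equation}\label{eq:condition}
 (1+\lambda_L)^D\ \ge\ 4\max\{d,D\}\,(1+\lambda_R)^d .
\end{equation}

We also extend the guarantee for the annealing algorithm of~\cite{HJL26}, which
runs the heat-bath dynamics while raising the fugacity on $R$ to one.

\begin{theorem}[Annealing at a logarithmic gap, informal]
\label{thm:intro-annealing}
If $\sigma=D-d-\log_2D-2$ is positive, then unrestricted single-site annealing
reaches total-variation error $\tau$ on any $(d,D)$-biregular bipartite graph
after $(N/\tau)^{O(D/\sigma)}$ expected updates.
\end{theorem}

See Theorem~\ref{thm:annealing} for the schedule and the initial law. Suppose
that $D\ge(1+\delta)d$ with $\delta\le1$. Then $D/\sigma=O(1/\delta)$ once $D$
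exceeds a constant multiple of $\delta^{-1}\log(2/\delta)$, which recovers the
range of~\cite{HJL26}. Proposition~\ref{prop:lower} shows that this algorithm
needs an exponent of order at least $D/(D-d)$. This is why
Theorem~\ref{thm:intro-exact} uses a different sampler.

\subsection{A matching hardness result}

\begin{theorem}[Hardness below the logarithmic gap, informal]
\label{thm:intro-hardness}
Fix $D\ge64$ and $d$ with $0\le D-d\le\log_2D-2$. Approximately counting or
sampling independent sets in $(d,D)$-biregular bipartite graphs is \BIS-hard.
\end{theorem}

This is proved as Theorem~\ref{thm:hardness}. For each $D\ge64$, our results
leave at most four values of $d\le D$ undecided. Table~\ref{tab:results}
compares them with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Reference}&\textbf{Degrees}&\textbf{Conclusion}\\
\midrule
\cite{CP20}&$D\ge7d\log d$&polynomial time for fixed degrees\\
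\cite{BCP24}&$D\ge Cd\log d$&exact, $O(N\log N)$ for fixed degrees\\
\cite{HJL26}&$D\ge(1+\delta)d$, $D\ge D_0(\delta)$
 &annealing, $\poly_\delta(N,1/\tau)$\\
\midrule
Theorem~\ref{thm:intro-exact}&$D-d\ge\log_2D+2$&exact, $O(|E|)$\\
Theorem~\ref{thm:intro-annealing}&$D-d>\log_2D+2$
 &annealing, $(N/\tau)^{O(D/\sigma)}$\\
Theorem~\ref{thm:intro-hardness}&$0\le D-d\le\log_2D-2$, $D\ge64$&\BIS-hard\\
\bottomrule
\end{tabular}
\caption{Sampling uniform independent sets of arbitrary $(d,D)$-biregular
bipartite graphs.}
\label{tab:results}
\end{table}

\subsection{The main estimate: paying for entropy along edges}

Summing over the spins in $L$ gives each $B\subseteq R$ the weight
$2^{-|\Gamma(B)|}$, where $\Gamma(B)$ is the set of vertices that $B$ blocks.
We need to bound the total weight of the connected sets through a given vertex.
In~\cite{HJL26} this is done with the container lemma of Jenssen, Perkins, and
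Potukuchi~\cite{JPP23}. That lemma requires expansion $1+\Omega(\log^2D/D)$,
which the degrees alone guarantee only when $D-d=\Omega(\log^2D)$.

We reveal the set one vertex at a time. Each edge from a blocked vertex to an
unexamined vertex of $R$ carries a credit of about $1/D$ bits. Blocking a
vertex lowers the weight by one bit and creates about $(d-1)/D$ bits of credit
at most. A vertex of $R$ whose neighbors are all blocked holds a full bit,
which pays for the free choice of its spin. By convexity, the only other case
to check is a vertex with one blocked neighbor. That case gives the condition
$D2^{-(D-d)}=O(1)$.

\subsection{Related work and organization}

\paragraph{Related work.}
Algorithms based on polymer representations were developed
in~\cite{HPR20,JKP20} and applied to unbalanced graphs
in~\cite{CP20,FGKP23,BCP24}. When $d\le5$, no imbalance is
needed~\cite{LL15,CLY23}. For large $d$, the condition of~\cite{HJL26} is the
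weakest previous one that we know for arbitrary biregular graphs. Other recent
algorithms assume that the graph is random or
expanding~\cite{KOT26,NP26,GS26}. On general bipartite graphs, Liu and
Yin~\cite{LY26} achieve time $\exp(\widetilde O(N^{1/3}))$. Cai et
al.~\cite{CGG16} proved \BIS-hardness under a maximum-degree bound, and our
reduction starts from their theorem.

Several of our tools are borrowed. Spreading the entropy of a vertex over its
edges is in the spirit of Kahn's entropy method~\cite{Kah01}. Blanca, Cannon,
and Perkins~\cite{BCP24} generate polymers by exploration and rejection.
Recursive exact marginal samplers were introduced by Anand and
Jerrum~\cite{AJ22}, and marginal samplers are applied to polymer models
in~\cite{CCLZ26}. These polymer algorithms need the weight of a set to decay by
a power of the degree per vertex, which fails here already on $K_{D,d}$. Our
annealing proof follows the plan of~\cite{HJL26}, including its comparison of
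polymer dynamics with single-site dynamics in the manner of~\cite{CGG21}, and
it uses their general annealing theorem unchanged. The tuning of fields by
contracting recursions in our reduction follows~\cite{LLZ14,BGGS20}. The new
ingredients are the estimate of Section~\ref{sec:estimate} and the gadgets of
Sections~\ref{sec:completion} and~\ref{sec:amplification}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the two results that we
import. Section~\ref{sec:estimate} proves the main estimate.
Sections~\ref{sec:exact} and~\ref{sec:annealing} apply it to exact sampling and
to annealing, and Section~\ref{sec:hardness} proves hardness. Three short
proofs are deferred to Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

\paragraph{Graphs and distributions.}
Graphs are finite and simple, with $N\ge2$ vertices. We write $\Gamma(S)$ for
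the neighborhood of a vertex set $S$ and $\mathcal I(G)$ for the family of
independent sets. For integers $d\ge1$ and $D\ge2$, the graph $G=(L,R,E)$ is
\emph{$(d,D)$-unbalanced} if its degrees are at most $d$ in $L$ and at least
$D$ in $R$. The largest degree in $R$ is denoted by $D_{\max}$.

We write an independent set as $(A,B)$ with $A\subseteq L$ and $B\subseteq R$.
The hard-core law gives it probability $\lambda_L^{|A|}\lambda_R^{|B|}/Z_G$.
For $B,U\subseteq R$, put
\[
 w(B)=\frac{\lambda_R^{|B|}}{(1+\lambda_L)^{|\Gamma(B)|}},
 \qquad \Xi(U)=\sum_{B\subseteq U}w(B),
\]
and let $\mu_U=w/\Xi(U)$ be the resulting law on subsets of $U$. Then
$Z_G=(1+\lambda_L)^{|L|}\Xi(R)$, and the marginal law of $B$ is $\mu_R$. Given
$B$, the vertices of $L\setminus\Gamma(B)$ are occupied independently with
probability $\lambda_L/(1+\lambda_L)$.

\paragraph{Contours.}
Link two vertices of $R$ if they have a common neighbor. A \emph{contour} is a
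nonempty subset of $R$ that is connected under this relation. The
\emph{contours of $B$} are its connected components. Put
\[
 B^+=\Gamma(\Gamma(B))\supseteq B,\qquad \|B\|=|B^+|.
\]
A contour $\gamma\subseteq U$ is a contour of $B\subseteq U$ exactly when
$B=\gamma\cup B'$ with $B'\subseteq U\setminus\gamma^+$. In that case
$w(B)=w(\gamma)w(B')$. Hence, for $v\in U$,
\begin{equation}\label{eq:decomposition}
 \Xi(U)=\Xi(U\setminus\{v\})
 +\sum_{\gamma:\ v\in\gamma\subseteq U}w(\gamma)\,\Xi(U\setminus\gamma^+).
\end{equation}
Sums over $\gamma$ always range over contours.

\paragraph{Model of computation.}
Graphs are given by adjacency lists. For exact sampling, real arithmetic,
exponentials, logarithms, and uniform draws from $[0,1]$ have unit cost. The
hardness reduction uses only rational arithmetic of polynomial bit length.

\subsection{Two Imported Results}

The single-site heat-bath chain for a positive law $\rho$ on $\mathcal I(G)$
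picks a uniform vertex and resamples its spin given all the others. Its
Dirichlet form is
\begin{equation}\label{eq:dirichlet}
 \mathcal E(f)=\frac1N\sum_{x\in L\cup R}
 \mathbb E_\rho\Var_\rho(f\mid\text{all spins except }x)
 =\sum_{\{I,J\}}\frac{\rho(I)\rho(J)}{N(\rho(I)+\rho(J))}\,(f(I)-f(J))^2 .
\end{equation}
The last sum is over pairs differing in one vertex, and the coefficient of a
pair is its \emph{capacity}. We say that $\rho$ satisfies a \emph{weak
Poincar\'e inequality} with parameters $(C,\zeta)$ if
$\Var_\rho f\le C\,\mathcal E(f)+\zeta\Osc(f)^2$ for all $f$, where
$\Osc(f)=\max f-\min f$.

\emph{Annealing} along $(\rho_s)_{s\in[0,1]}$ for time $T$ performs one
heat-bath update for $\rho_{t/T}$ at each ring time $t\in[0,T]$ of a unit-rate
Poisson clock. The next statement combines the one-path theorem and the
weak-action bound of He et al.

\begin{theorem}[{\cite[Sections~4.2 and~6.1]{HJL26}}]\label{thm:imported}
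Let $(\rho_s)_{s\in[0,1]}$ be a smooth path of positive laws on $\mathcal I(G)$
with $|\partial_s\ln\rho_s|\le K$. Suppose that every $\rho_s$ satisfies a weak
Poincar\'e inequality with parameters $(C,\zeta)$. Then the output law $\nu_T$
of annealing started from $\rho_0$ satisfies
\[
 \TV(\rho_1,\nu_T)\le K\sqrt\zeta+K\sqrt{C/(8T)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Corollary~3]{CGG16}}]\label{thm:cai}
Fix an integer $k\ge3$ and a rational $\lambda>(k-1)^{k-1}/(k-2)^k$. Computing
the hard-core partition function at fugacity $\lambda$ on bipartite graphs of
maximum degree at most $k$ is \BIS-hard under approximation-preserving
reductions.
\end{theorem}

\section{Exploring a Contour: The Basic Estimate}\label{sec:estimate}

This section bounds the total weight of the contours through a vertex. We
arrange these contours as the leaves of a binary tree, and then construct a
potential that contracts at every node. Throughout, $G$ is $(d,D)$-unbalanced
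and~\eqref{eq:condition} holds. Set
\begin{equation}\label{eq:parameters}
 \Delta=\max\{d,D\},\qquad
 p=\frac{\lambda_R}{1+\lambda_R},\qquad
 \eps=\frac{p}{5\Delta}\le\frac1{10},\qquad
 r=\bigl(e^{\eps}(1+\lambda_R)\bigr)^{1/D}>1 .
\end{equation}

\subsection{The Exploration Tree}

Fix $v\in R$. The nodes of the tree $\mathcal T_v$ are pairs $(B,X)$ with
$B\subseteq X\subseteq R$. Here $X$ is the set of examined vertices, and $B$ is
the set of those found occupied. The top node is $(\{v\},\{v\})$. A node is a
leaf if $B^+\setminus X$ is empty. Otherwise, a deterministic rule selects
$y\in B^+\setminus X$, and the children are
\[
 (B,\,X\cup\{y\})\qquad\text{and}\qquad(B\cup\{y\},\,X\cup\{y\}).
\]
The rule may depend on the path from the top node.

\begin{lemma}[Leaves are contours]\label{lem:leaves}
The leaves of $\mathcal T_v$ are the pairs $(\gamma,\gamma^+)$ with $\gamma$ a
contour containing $v$, and each occurs once. The path from the top to this
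leaf has $\|\gamma\|$ nodes.
\end{lemma}

\begin{proof}
By induction, at every node $B$ is a contour containing $v$ and
$X\subseteq B^+$. Thus $X=B^+$ at a leaf. Decisions are never revised, so the
only path that can end with $B=\gamma$ is the one that occupies $y$ exactly
when $y\in\gamma$. At its leaf, $\gamma\cap B^+=\gamma\cap X=B$. Since $\gamma$
is connected, this forces $B=\gamma$. Each step adds one vertex to $X$, which
gives the number of nodes.
\end{proof}

\subsection{A Contracting Potential}

Let $\Phi(B,X)$ be the number of edges between $\Gamma(B)$ and $R\setminus X$.
Define the \emph{value} of a node by
\[
 V(B,X)=w(B)\,r^{\Phi(B,X)}.
\]
At a leaf $\Phi=0$, so $V(\gamma,\gamma^+)=w(\gamma)$.

\begin{lemma}[One-step contraction]\label{lem:contraction}
The top node has value at most $2\eps e^{-\eps}$. If a node of value $V$ is not
a leaf, then the values of its two children sum to at most $e^{-\eps}V$.
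\end{lemma}

\begin{proof}
Put $\theta=r^{d-1}/(1+\lambda_L)$ and $c=e^{1/5}/4<0.31$. Since
$\eps(d-1)\le1/5$, condition~\eqref{eq:condition} gives
\begin{equation}\label{eq:theta}
 \theta^D=\frac{e^{\eps(d-1)}(1+\lambda_R)^{d-1}}{(1+\lambda_L)^D}
 \le\frac{c}{\Delta(1+\lambda_R)}<1 .
\end{equation}

\medskip\noindent\textbf{Step 1: The top node.}
Each neighbor of $v$ has at most $d-1$ other neighbors. The top value is
therefore at most
\[
 \lambda_R\theta^{\deg v}\le\lambda_R\theta^D\le\frac{cp}{\Delta}
 =5c\eps\le2\eps e^{-\eps},
\]
where the last step uses $5c<1.55<2e^{-1/10}$.

\medskip\noindent\textbf{Step 2: Reduction to two cases.}
Suppose that the selected vertex $y$ has $j$ neighbors in $\Gamma(B)$ and $k$
neighbors outside it. Then $j\ge1$ and $j+k\ge D$. In both children, $j$ edges
at $y$ stop being counted by $\Phi$. If $y$ is occupied, then $w$ is multiplied
by $\lambda_R(1+\lambda_L)^{-k}$, and the $k$ newly blocked vertices add at
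most $k(d-1)$ edges to $\Phi$. Hence the two values sum to at most $V$ times
\[
 r^{-j}\bigl(1+\lambda_R\theta^k\bigr).
\]
For $j\ge D$, this factor is at most $r^{-D}(1+\lambda_R)=e^{-\eps}$. For
$1\le j\le D$, it is at most
\[
 F(j)=r^{-j}+\lambda_R\theta^D(r\theta)^{-j}.
\]
The function $F$ is a positive combination of exponentials, so it is convex.
Since $F(D)=e^{-\eps}$, it remains to bound $F(1)$.

\medskip\noindent\textbf{Step 3: A single blocked neighbor.}
We have $r^{-1}\le(1+\lambda_R)^{-1/D}=(1-p)^{1/D}$. By~\eqref{eq:theta} and
$\Delta\ge D$, we also have
$\theta^{D-1}\le(c/D)^{1-1/D}(1+\lambda_R)^{-1+1/D}$. Therefore
\[
 F(1)=r^{-1}+r^{-1}\lambda_R\theta^{D-1}
 \le(1-p)^{1/D}+\frac pD\cdot c\,(D/c)^{1/D}.
\]
The first term is at most $1-p/D$. The function $x\mapsto\ln(x/c)/x$ decreases
for $x\ge ec$, and $D\ge2>ec$. Thus $c(D/c)^{1/D}\le\sqrt{2c}<4/5$. It follows
that $F(1)\le1-p/(5D)\le1-\eps\le e^{-\eps}$.
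\end{proof}

The lemma allows us to use ratios of values as transition probabilities. The
procedure $\textsc{Propose}(v)$ enters the top node of $\mathcal T_v$ with
probability $V(\{v\},\{v\})/(2\eps)$. From a node of value $V$, it moves to a
child of value $V'$ with probability $V'/V$. At each step it fails with the
remaining probability. On reaching a leaf, it returns $\gamma$ together with
$\gamma^+$.

\begin{theorem}[Contour estimate]\label{thm:estimate}
Let $G$ be $(d,D)$-unbalanced, assume~\eqref{eq:condition}, and let $v\in R$.
Then $\textsc{Propose}(v)$ returns each contour $\gamma\ni v$ with probability
exactly $w(\gamma)/(2\eps)$, and it visits at most $1/\eps$ nodes in
expectation. Moreover,
\begin{equation}\label{eq:moments}
 \sum_{\gamma\ni v}w(\gamma)\,e^{\eps\|\gamma\|}\le2\eps,
 \qquad
 \sum_{\gamma\ni v}w(\gamma)\,\|\gamma\|\le\frac2e .
\end{equation}
\end{theorem}

\begin{proof}
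The transition probabilities along the path to a leaf telescope to
$w(\gamma)/(2\eps)$. By Lemma~\ref{lem:contraction}, every step succeeds with
probability at most $e^{-\eps}$, including the step into the top node. The
expected number of visited nodes is thus at most
$\sum_{i\ge1}e^{-\eps i}\le1/\eps$.

Now multiply every transition probability by $e^{\eps}$. The probabilities at
each step still sum to at most one. By Lemma~\ref{lem:leaves}, the modified
walk returns $\gamma$ with probability $w(\gamma)e^{\eps\|\gamma\|}/(2\eps)$.
These events are disjoint, which proves the first inequality. The second
follows from $x\le e^{\eps x}/(e\eps)$.
\end{proof}

\section{Applying the Estimate I: Exact Sampling and Counting}\label{sec:exact}

We keep the assumptions of Section~\ref{sec:estimate}.
By~\eqref{eq:decomposition}, a proposed contour $\gamma$ should be accepted
with probability $\Xi(U\setminus\gamma^+)/\Xi(U\setminus\{v\})$. This ratio is
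a product of probabilities that single vertices are unoccupied, so recursive
calls can simulate it. The second bound in~\eqref{eq:moments} makes the
recursion subcritical.

\paragraph{The procedure $\textsc{Contour}(U,v)$.}
Given $v\in U\subseteq R$, repeat the following round until a value is
returned. All calls use fresh randomness.
\begin{enumerate}
\item With probability $1/(1+2\eps)$, return $\varnothing$.
\item Run $\textsc{Propose}(v)$. If it fails, or if its output $\gamma$ is not
contained in $U$, end the round.
\item List $(\gamma^+\cap U)\setminus\{v\}$ as $y_1,\dots,y_m$, and put
$U_i=U\setminus\{v,y_1,\dots,y_{i-1}\}$. Run $\textsc{Contour}(U_i,y_i)$ for
$i=1,\dots,m$. If all these calls return $\varnothing$, return $\gamma$.
\end{enumerate}

The following lemma is proved in Appendix~\ref{sec:app-cost}.

\begin{lemma}[Cost of a proposal]\label{lem:cost}
After one initialization in time $O(N+|E|)$, each call of $\textsc{Propose}$
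takes expected time $O(D_{\max}/\eps)$.
\end{lemma}

\begin{lemma}[Sampling one contour]\label{lem:local}
The procedure $\textsc{Contour}(U,v)$ takes expected time $O(D_{\max})$. Its
output is distributed as the contour of $B\sim\mu_U$ that contains $v$, with
the value $\varnothing$ when $v\notin B$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Every recursive call has a smaller first argument,
and there are no such calls when $|U|=1$.

By induction, the $i$th call in line~3 returns $\varnothing$ with probability
$\Xi(U_{i+1})/\Xi(U_i)$, where $U_{m+1}=U\setminus\gamma^+$. One round
therefore returns $\varnothing$ with probability $1/(1+2\eps)$. It returns a
contour $\gamma$ with $v\in\gamma\subseteq U$ with probability
\[
 \frac{2\eps}{1+2\eps}\cdot\frac{w(\gamma)}{2\eps}\cdot
 \frac{\Xi(U\setminus\gamma^+)}{\Xi(U\setminus\{v\})}.
\]
These probabilities are proportional to the terms of~\eqref{eq:decomposition}.
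Since the rounds are independent, the output has the stated law.

For the running time, store $U$ as a global bit array, which line~3 modifies
and then restores. This work is linear in the number of nodes visited by the
proposal. Let $C_n$ be the largest expected cost of a call with $|U|\le n$, and
put $C_0=0$. The expected number of rounds that reach line~2 is at most
\[
 \sum_{i\ge1}\Bigl(\frac{2\eps}{1+2\eps}\Bigr)^i=2\eps .
\]
Given the past, each such round makes at most
$\sum_{\gamma\ni v}\|\gamma\|w(\gamma)/(2\eps)\le1/(e\eps)$ direct recursive
calls in expectation. With Lemma~\ref{lem:cost}, this gives
\[
 C_n\le O(1)+2\eps\Bigl(O(D_{\max}/\eps)+\frac{C_{n-1}}{e\eps}\Bigr)
 =O(D_{\max})+\frac2e\,C_{n-1}.
\]
Since $2/e<1$, we obtain $C_n=O(D_{\max})$.
\end{proof}

We can now prove the full version of Theorem~\ref{thm:intro-exact}. For
$\lambda_L=\lambda_R=1$, condition~\eqref{eq:condition} is equivalent to
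$D-d\ge\log_2D+2$.

\begin{theorem}[Exact sampling and approximate counting]\label{thm:exact}
Let $G$ be $(d,D)$-unbalanced, and let $\lambda_L,\lambda_R>0$
satisfy~\eqref{eq:condition}. The following hold for $\tau\in(0,1)$, with
absolute implied constants.
\begin{enumerate}
\item[(i)] The hard-core law can be sampled exactly in expected time
$O(N+D_{\max}|R|)$. This is $O(|E|)$ when $G$ is biregular.
\item[(ii)] With probability at least $3/4$, $Z_G$ can be estimated within a
factor $e^{\pm\tau}$ in time $\poly(N,1/\tau)$.
\item[(iii)] Such an estimate can be computed deterministically in time
$(N/\tau)^{O(1/\eps)}$, with $\eps$ as in~\eqref{eq:parameters}.
\end{enumerate}
\end{theorem}

\begin{proof}
For~(i), start with $U=R$ and $B=\varnothing$, and scan the vertices $v\in R$.
If $v\in U$, draw $\gamma=\textsc{Contour}(U,v)$, add $\gamma$ to $B$, and
delete $\gamma^+\cup\{v\}$ from $U$. Given the contour at $v$, the rest of a
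sample from $\mu_U$ has law $\mu_{U\setminus(\gamma^+\cup\{v\})}$. Thus the
final set $B$ has law $\mu_R$. Finish by drawing the spins in $L$ from their
conditional product law. There are at most $|R|$ outermost calls, so
Lemma~\ref{lem:local} gives the running time.

For~(ii), write $R=\{v_1,\dots,v_n\}$ and $R_i=\{v_i,\dots,v_n\}$. Then
\[
 \frac1{\Xi(R)}=\prod_{i=1}^n\Pr[\textsc{Contour}(R_i,v_i)=\varnothing],
\]
and every factor is at least $1/(1+2\eps)\ge5/6$. Estimate each factor from $k$
independent calls. The product of the estimates is unbiased, and its relative
variance is at most $(1+1/(5k))^n-1$. By Chebyshev's inequality,
$k=O(N/\tau^2)$ gives success probability $7/8$. Stopping the computation at
eight times its expected-time bound loses at most another $1/8$.

Part~(iii) is proved in Appendix~\ref{sec:app-fptas}.
\end{proof}

\section{Applying the Estimate II: Single-Site Annealing}\label{sec:annealing}

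We next derive a weak Poincar\'e inequality along the annealing path
of~\cite{HJL26}. In this section $G$ is $(d,D)$-unbalanced and
\[
 \sigma=D-d-\log_2D-2>0.
\]
For $\lambda\in[0,1]$, let $\pi_\lambda$ be the hard-core law with
$\lambda_L=1$ and $\lambda_R=\lambda$. The target $\pi_1$ is uniform on
$\mathcal I(G)$, and $\pi_0$ is uniform on the subsets of $L$.

\begin{proposition}[Weak Poincar\'e inequality]\label{prop:wpi}
For every $\lambda\in(0,1]$ and every integer $M\ge1$, the law $\pi_\lambda$
satisfies a weak Poincar\'e inequality with parameters
\[
 C=17MN^22^M,\qquad \zeta=N2^{-\sigma M/D}.
\]
\end{proposition}

\begin{proof}
Write $\pi=\pi_\lambda$, let $\mu$ be its marginal on $R$, and let
$w(B)=\lambda^{|B|}2^{-|\Gamma(B)|}$. Call a contour \emph{small} if
$|\Gamma(\gamma)|\le M$. Let $\mathcal B$ consist of the subsets of $R$ all of
whose contours are small.

\medskip\noindent\textbf{Step 1: Large contours are rare.}
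The auxiliary fugacities $\lambda_R=1$ and $\lambda_L=2^{1-\sigma/D}-1>0$
satisfy~\eqref{eq:condition} with equality, and their contour weights dominate
$w$. Theorem~\ref{thm:estimate} therefore gives, for every $v\in R$,
\begin{equation}\label{eq:tilted}
 \sum_{\gamma\ni v}2^{-(1-\sigma/D)|\Gamma(\gamma)|}\le1,
 \qquad
 \sum_{\gamma\ni v}w(\gamma)\|\gamma\|\le\frac2e .
\end{equation}
The first bound shows that there are at most $N2^M$ small contours. A given
$\gamma$ is a contour of $B\sim\mu$ with probability
$w(\gamma)\Xi(R\setminus\gamma^+)/\Xi(R)\le2^{-|\Gamma(\gamma)|}$. A union
bound now gives $\mu(\mathcal B^c)\le\zeta$.

\medskip\noindent\textbf{Step 2: A spectral gap for contour updates.}
Consider the following continuous-time chain on $\mathcal B$, with generator
$\mathcal L$. Each contour of $B$ is deleted at rate one, and each small
contour $\gamma$ with $\gamma^+\cap B=\varnothing$ is inserted at rate
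$w(\gamma)$. This chain is irreducible and reversible with respect to
$\mu(\cdot\mid\mathcal B)$.

Let $\varphi$ be a nonconstant eigenfunction, with
$\mathcal L\varphi=-\xi\varphi$. Choose an insertion $B\to B\cup\gamma$ that
maximizes $|\varphi(B\cup\gamma)-\varphi(B)|/\|\gamma\|$, and scale $\varphi$
so that $\varphi(B\cup\gamma)-\varphi(B)=\|\gamma\|$. Three kinds of moves
contribute to $\mathcal L\varphi(B\cup\gamma)-\mathcal L\varphi(B)$.
\begin{itemize}
\item Deleting $\gamma$ contributes $-\|\gamma\|$.
\item A move available in both states has the same rate in both, and leads to a
pair $B',B'\cup\gamma$. By maximality, its contribution is nonpositive.
\item An insertion of $\gamma'$ that is available only at $B$ contributes at
most $w(\gamma')\|\gamma'\|$. Every such $\gamma'$ meets $\gamma^+$.
\end{itemize}
Summing the second bound in~\eqref{eq:tilted} over $v\in\gamma^+$ gives
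$-\xi\|\gamma\|\le-\|\gamma\|+(2/e)\|\gamma\|$. Thus $\xi\ge1-2/e>1/4$. For any
function $g$ with mean $\bar g$ under $\mu(\cdot\mid\mathcal B)$, it follows
that
\begin{equation}\label{eq:contour-pi}
 \sum_{B\in\mathcal B}\mu(B)(g(B)-\bar g)^2
 \le4\sum_{B\in\mathcal B}\ \sum_{\gamma\text{ contour of }B}
 \mu(B)\bigl(g(B)-g(B\setminus\gamma)\bigr)^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Routing through single-site moves.}
Given $f$ on $\mathcal I(G)$, take $g(B)=\mathbb E_\pi[f\mid B]$. Fix a term
$(B,\gamma)$ in~\eqref{eq:contour-pi}. If $A\subseteq L\setminus\Gamma(B)$ and
$S\subseteq\Gamma(\gamma)$ are independent and uniform, then $A\cup S$ is a
uniform subset of $L\setminus\Gamma(B\setminus\gamma)$. By Jensen's inequality,
the term is at most
\[
 \sum_{A,S}\pi(A,B)\,2^{-|\Gamma(\gamma)|}
 \bigl(f(A,B)-f(A\cup S,B\setminus\gamma)\bigr)^2 .
\]
Join $(A\cup S,B\setminus\gamma)$ to $(A,B)$ by deleting the vertices of $S$
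one at a time and then adding those of $\gamma$. Since
$D|\gamma|\le d|\Gamma(\gamma)|$, this path has length at most $2M$. Since
$\lambda\le1$, every state on it has probability at least $\pi(A,B)$. Each of
its transitions therefore has capacity at least $\pi(A,B)/(2N)$.

The path changes no spin outside $\gamma\cup\Gamma(\gamma)$. Hence $\gamma$ and
any one transition of the path determine $(A,B)$, and they leave at most
$2^{|\Gamma(\gamma)|}$ choices of $S$. Apply Cauchy--Schwarz along each path
and sum over the small contours. The double sum in~\eqref{eq:contour-pi} is
then at most $2M\cdot2N\cdot N2^M\,\mathcal E(f)$.

\medskip\noindent\textbf{Step 4: Combining the bounds.}
Given $B$, the spins in $L$ are independent. The Efron--Stein inequality
and~\eqref{eq:dirichlet} give $\mathbb E\Var(f\mid B)\le N\mathcal E(f)$. Using
also $|g-\bar g|\le\Osc(f)$ on $\mathcal B^c$, we obtain
\[
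 \Var_\pi f\le\mathbb E\Var(f\mid B)+\mathbb E_\mu(g-\bar g)^2
 \le\bigl(N+16MN^22^M\bigr)\mathcal E(f)+\zeta\Osc(f)^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Annealing at a logarithmic gap]\label{thm:annealing}
Let $G$ be $(d,D)$-unbalanced with $\sigma>0$. Let $\tau\in(0,1)$, and put
$\lambda_s=(\tau/(3N))^{1-s}$ for $s\in[0,1]$. There is
$T=(N/\tau)^{O(D/\sigma)}$, with an absolute implied constant, such that
annealing along $(\pi_{\lambda_s})$ for time $T$, started from a uniform subset
of $L$, has an output law $\nu_T$ with $\TV(\pi_1,\nu_T)\le\tau$.
\end{theorem}

\begin{proof}
Along this path, $|\partial_s\ln\pi_{\lambda_s}|\le K:=N\ln(3N/\tau)$. Choose
\[
 M=\Bigl\lceil\frac D\sigma\log_2\frac{9NK^2}{\tau^2}\Bigr\rceil,
 \qquad T=\frac{2CK^2}{\tau^2},
\]
with $C$ from Proposition~\ref{prop:wpi}. For a start from $\pi_{\lambda_0}$,
Theorem~\ref{thm:imported} bounds the error by $\tau/3+\tau/4$. The actual
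initial law $\pi_0$ is $\pi_{\lambda_0}$ conditioned on $B=\varnothing$. Each
vertex of $R$ is occupied under $\pi_{\lambda_0}$ with probability at most
$\lambda_0$, so $\TV(\pi_0,\pi_{\lambda_0})\le N\lambda_0=\tau/3$. The dynamics
does not increase this distance, and the total error is at most $\tau$.
Finally, $D/\sigma>1$ and $M\le2^M\le2(9NK^2/\tau^2)^{D/\sigma}$, which gives
the bound on $T$.
\end{proof}

When $D-d\ge2\log_2(4D)$, we have $\sigma\ge(D-d)/2$. In that range, the next
proposition shows that the exponent $O(D/\sigma)$ has the right order, among
bounds with no degree-dependent prefactor. Its proof is in
Appendix~\ref{sec:app-lower}.

\begin{proposition}[A lower bound for annealing]\label{prop:lower}
Whenever $D-d\ge\log_2D+2$, there is a $(d,D)$-biregular graph with the
following property. Start from $\pi_0$ and anneal along $(\pi_{\lambda_s})$ for
time $T$, using any schedule. If $\TV(\pi_1,\nu_T)\le1/8$, then
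$T\ge\frac18N^{D/(2(D-d))}$.
\end{proposition}

\section{Hardness Below the Threshold}\label{sec:hardness}

We now embed a hard bounded-degree instance in a biregular graph. The edges
added at a vertex change its effective fugacity, and the task is to control
this change. Section~\ref{sec:completion} completes the degrees at a known
cost. Section~\ref{sec:amplification} uses the small degree gap to build
gadgets of very low and very high cost. Section~\ref{sec:tuning} combines them
to reach a prescribed fugacity.

Throughout, $d$ and $D$ are constants with
\begin{equation}\label{eq:hard-range}
 D\ge64,\qquad 0\le D-d\le\log_2D-2 .
\end{equation}
The \emph{target degree} is $d$ on $L$ and $D$ on $R$. Each gadget is attached
to a \emph{host} vertex, which may lie on either side. We write $a$ for the
target degree of the host's side and $b$ for that of the opposite side. For
both choices of side, \eqref{eq:hard-range} gives
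\begin{equation}\label{eq:ab}
 2^{b-a+2}\le b .
\end{equation}

\subsection{Completing the degrees}\label{sec:completion}

A \emph{link} is a complete bipartite graph with $b$ vertices on the host's
side and $a$ vertices on the opposite side, from which one edge has been
removed. The endpoint of that edge on the host's side is the \emph{exit}, and
its other endpoint is the \emph{entry}. These two vertices each lack one edge,
and all others have their target degree.

Give the exit fugacity $e^{-z}$, where $z\in[0,\infty]$, and give all other
vertices fugacity one. The odds that the entry is occupied are
\[
 q(z)=\frac{2^{a-1}+e^{-z}}{2^{a-1}+2^{b-1}-1+2^{b-1}e^{-z}}\in(0,1].
\]
Put $\psi(z)=\ln(1+q(z))\in(0,\ln2]$. The logarithmic derivatives of the
numerator and denominator of $q$ both lie in $[-1,0]$. Hence
$|\psi'|\le q/(1+q)\le1/2$. Thus $\psi$ has a unique fixed point $z_*>0$, which
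depends on the host's side, and its iterates satisfy
\begin{equation}\label{eq:wire}
 |\psi^{\circ\ell}(z)-z_*|\le2^{1-\ell}
 \qquad\text{for all }z\in[0,\infty]\text{ and }\ell\ge1 .
\end{equation}

A \emph{partial graph} is a bipartite graph in which no degree exceeds its
target. A vertex has one \emph{free slot} for each missing edge. In the
\emph{padded model} on a partial graph $F$, a vertex with $k$ free slots has
fugacity $e^{-kz_*}$, with $z_*$ taken for its own side. Let $Z^*(F)$ be the
partition function of this model.

\begin{lemma}[Completion]\label{lem:completion}
Given a partial graph $F$ and $\eta\in(0,1)$, one can construct in time
$\poly(|F|,1/\eta)$ a $(d,D)$-biregular graph $G\supseteq F$ and an integer $Q$
such that
\[
 e^{-\eta}\le\frac{|\mathcal I(G)|}{Q\,Z^*(F)^{dD}}\le e^{\eta}.
\]
The restriction to $F$ of a uniform independent set of $G$ has the law of the
padded model, up to a pointwise factor $e^{\pm2\eta}$.
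\end{lemma}

\begin{proof}
Let $F'$ consist of $dD$ disjoint copies of $F$, and let $m$ be its number of
free slots. At each free slot attach a \emph{wire} of $\ell$ links. The host is
joined to the first entry, and each exit except the last is joined to the next
entry. For each side, split the wires with hosts on that side into groups of
size $b$. This is possible because $b$ divides $dD$. For each group, join the
last exits to one new vertex, called a \emph{hub}. The resulting graph $G$ is
simple and $(d,D)$-biregular.

For $\alpha,\omega\in\{0,1\}$, let $W(\alpha,\omega)$ count the independent
sets of a wire that are compatible with host spin $\alpha$ and hub spin
$\omega$. Summing out the links, starting at the hub, gives
\[
 \ln\frac{W(0,0)}{W(1,0)}=\psi^{\circ\ell}(0),\qquad
 \ln\frac{W(0,1)}{W(1,1)}=\psi^{\circ\ell}(\infty).
\]
By~\eqref{eq:wire}, $W(\alpha,\omega)$ equals $W(0,\omega)e^{-\alpha z_*}$ up
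to a factor $\exp(\pm2^{1-\ell})$.

Fix $I\in\mathcal I(F')$. Multiply this estimate over all wires, and sum over
the spins of the hubs. Up to a factor $\exp(\pm m2^{1-\ell})$, the number of
extensions of $I$ to $G$ is its padded weight times
\[
 Q=\prod_{\text{hubs}}\bigl(W(0,0)^b+W(0,1)^b\bigr),
\]
where each hub uses the values of $W$ and $b$ for its own wires. Take the least
$\ell\ge1$ with $m2^{1-\ell}\le\eta$. Both claims follow. The counts $W$ are
computed exactly by products of $2\times2$ integer matrices.
\end{proof}

\subsection{Amplifying a weak field}\label{sec:amplification}

A \emph{plug} for a given side is a partial graph $P$ with a \emph{root} on the
opposite side. One free slot of the root is reserved for the host, and it
contributes no factor to $Z^*(P)$. The \emph{cost} $z(P)$ is minus the
logarithm of the probability that the root is unoccupied in this model.

Filling a free slot with $P$ means joining its vertex to the root of a fresh
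copy of $P$. After $P$ is summed out, the factor $e^{-z_*}$ of that slot is
replaced by $e^{-z(P)}$, and the partition function acquires the factor
$Z^*(P)$. We regard an unfilled slot as an \emph{empty plug}, with cost $z_*$
and partition function one.

We will often take a single root and fill its other $b-1$ slots with plugs of
total cost $S$. The resulting plug has cost
\[
 h(S)=\ln(1+e^{-S}).
\]

\begin{lemma}[Light and heavy plugs]\label{lem:plugs}
Each side has a \emph{light} plug of cost at most $1/(10D)$ and a \emph{heavy}
plug of cost in $[0.64,0.7]$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A plug of constant cost.}
Let $P$ be a plug for the host's side, and write $e^{-z(P)}=1-t$. Take a
complete bipartite graph with $b$ vertices on the host's side and $a-1$
vertices on the opposite side. Remove an edge $uv$, with $u$ on the host's
side, and make $v$ the root. The vertex $u$ has two free slots, and every other
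vertex on its side has one. Fill all these slots with $P$. The only remaining
slot is the reserved slot of $v$, so we obtain a plug $P'$ for the same side.

Up to a common factor, the total weights with $v$ occupied and unoccupied are
\begin{align*}
 Z_1&=2^{a-2}+(1-t)^2\ \ge\ 2^{a-2},\\
 Z_0&=(2-t)^{b-1}\bigl(1+(1-t)^2\bigr)+2^{a-2}-1\ \le\ 2^be^{-tb/2}+2^{a-2}.
\end{align*}
Write $e^{-z(P')}=1-t'$, so that $1/t'=1+Z_0/Z_1$. By~\eqref{eq:ab} and
$xe^{-x/2}\le2/e$,
\[
 \frac t{t'}\le2t+t\,2^{b-a+2}e^{-tb/2}\le2t+\frac2e .
\]
This is less than $0.99$ whenever $t\le1/8$. Start from the empty plug, for
which $t>0$, and iterate. After finitely many steps we reach a plug with
$e^{-z(P)}\le7/8$. The construction works for both sides, and its size depends
only on $d$ and $D$.

\medskip\noindent\textbf{Step 2: The two extreme costs.}
Fill the $b-1$ unreserved slots of a single root with plugs from Step~1. The
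resulting cost is at most $(7/8)^{d-1}$. By~\eqref{eq:hard-range}, we have
$d-1\ge0.9D$, so the cost is at most $e^{-0.12D}\le1/(10D)$. This gives a light
plug for each side. Filling the slots of a root with light plugs gives a cost
in $[h(0.1),h(0)]\subseteq[0.64,0.7]$.
\end{proof}

\subsection{Tuning the fugacity}\label{sec:tuning}

\begin{lemma}[Tuning]\label{lem:tuning}
Let a vertex on either side have $n$ free slots, where $5\le n\le D$, and let
$\eta\in(0,1)$. In time $\poly(1/\eta)$, one can fill these slots with plugs
whose total cost is within $\eta$ of $\ln2$, and estimate the product of their
partition functions within a factor $e^{\pm\eta}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Covering an interval.}
A \emph{pattern} fills $n$ slots with $k\in\{0,1,2,3\}$ heavy plugs, $n-2-k$
light plugs, and two copies of one further plug $P$. Its total cost has the
form $s_k+2z(P)$. By Lemma~\ref{lem:plugs}, $s_0\in[0,0.1]$ and
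$s_{k+1}-s_k\in[0.6,0.7]$. Hence the four intervals $[s_k+0.2,s_k+1]$ cover
$[0.4,2.8]$. With $J=[0.1,0.5]$, this says that, for each $5\le n\le D$,
\begin{equation}\label{eq:cover}
 \text{every }S\in[0.4,2.8]\text{ equals }s_k+2z'
 \text{ for some }k\text{ and some }z'\in J .
\end{equation}

\medskip\noindent\textbf{Step 2: Geometric convergence.}
The plugs of level zero are the heavy plugs. A plug of level $i+1$ is a root
whose $b-1$ unreserved slots are filled by a pattern with $P$ of level $i$. We
claim that, for either side, every $z\in J$ is within $0.92^i$ of the cost of
some plug of level $i$.

This is clear for $i=0$. For the inductive step, note that $h(0.4)>0.5$ and
$h(2.8)<0.1$. Thus $z=h(S)$ for some $S\in[0.4,2.8]$. By~\eqref{eq:cover} and
induction, some pattern with $P$ of level $i$ has total cost $S'\ge0$ with
$|S-S'|\le2\cdot0.92^i$. Since $h$ is convex and decreasing,
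\[
 |h(S)-h(S')|\le\frac{h(0)-h(0.4)}{0.4}\,|S-S'|
 \le0.46\,|S-S'|\le0.92^{i+1}.
\]

\medskip\noindent\textbf{Step 3: Finding the pattern.}
Apply~\eqref{eq:cover} to the given vertex with $S=\ln2$. For a suitable
$i=O(\log(2/\eta))$, some pattern with $P$ of level $i$ has total cost within
$\eta/2$ of $\ln2$. Each side has at most $4^i$ plugs of level $i$, each of
size $O(2^i)$, so we can try all patterns.

It remains to evaluate them. The two numbers $e^{-z_*}$ are roots of fixed
integer quadratics. The partition function of a plug $P$, with or without its
root forced to be unoccupied, is a polynomial in these numbers with nonnegative
coefficients and degree $O(|P|)$. Replacing them by rationals with a
sufficiently small relative error of order $\eta/2^i$ therefore changes every
total cost by at most $\eta/4$, and every required product by a factor
$e^{\pm\eta/4}$. The resulting rational values are computed exactly by
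following the recursive construction.
\end{proof}

\begin{theorem}[Hardness below the logarithmic gap]\label{thm:hardness}
Fix $d,D$ satisfying~\eqref{eq:hard-range}. Counting independent sets in
$(d,D)$-biregular bipartite graphs is equivalent to \BIS{} under
approximation-preserving reductions. If these independent sets can be sampled
to total-variation error $\tau$ in time $\poly(N,1/\tau)$, then \BIS{} has an
FPRAS.
\end{theorem}

\begin{proof}
The counting problem is a special case of \BIS. For the converse, use
Theorem~\ref{thm:cai} with $k=9$ and $\lambda=1/2>8^8/7^9$. Let $H$ be a
bipartite graph with $n$ vertices and maximum degree at most nine, let
$Z_H(1/2)$ be its partition function, and let $\tau$ be the required accuracy.

View $H$ as a partial graph. Each vertex has at least $d-9\ge5$ free slots.
Fill them using Lemma~\ref{lem:tuning} with $\eta=\tau/(4n)$, and call the
result $F$. After the plugs are summed out, each vertex of $H$ has fugacity
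$\frac12e^{\pm\eta}$. Up to a factor $e^{\pm\tau/4}$, therefore,
\[
 Z^*(F)=Z_H(1/2)\prod_PZ^*(P),
\]
where $P$ ranges over the plugs attached to $H$. The product is known within a
factor $e^{\pm\tau/4}$. Apply Lemma~\ref{lem:completion} to $F$ with accuracy
$\tau/4$. One estimate of $|\mathcal I(G)|$ within a factor $e^{\pm\tau/4}$ now
determines $Z_H(1/2)$ within a factor $e^{\pm\tau}$.

The same estimates show that restricting a uniform independent set of $G$ to
$H$ gives the hard-core law at fugacity $1/2$, up to total-variation error
$O(\tau)$. A sampler for biregular graphs thus gives a sampler for all
bipartite graphs of maximum degree at most nine. This class is closed under
vertex deletion, so the standard reduction from counting to
sampling~\cite{JVV86} gives an FPRAS for $Z_H(1/2)$, and hence for \BIS.
\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was written by Claude, an AI model. It has
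not been refereed or formally verified.

\begin{thebibliography}{BGGS20}
\small

\bibitem[AJ22]{AJ22}
K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong
spatial mixing. \emph{SIAM J. Comput.}, 2022.

\bibitem[BCP24]{BCP24}
A.~Blanca, S.~Cannon, and W.~Perkins. Fast and perfect sampling of subgraphs
and polymer systems. \emph{ACM Trans. Algorithms}, 2024. arXiv:2202.05907.

\bibitem[BGGS20]{BGGS20}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, and D.~\v{S}tefankovi\v{c}.
Inapproximability of the independent set polynomial in the complex plane.
\emph{SIAM J. Comput.}, 2020.

\bibitem[CCLZ26]{CCLZ26}
X.~Chen, Z.~Chen, K.~Liu, and X.~Zhang. Subquadratic counting via perfect
marginal sampling. arXiv:2604.02235, 2026.

\bibitem[CGG+16]{CGG16}
J.-Y. Cai, A.~Galanis, L.~A. Goldberg, H.~Guo, M.~Jerrum,
D.~\v{S}tefankovi\v{c}, and E.~Vigoda. \#BIS-hardness for 2-spin systems on
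bipartite bounded degree graphs in the tree non-uniqueness region.
\emph{J. Comput. Syst. Sci.}, 2016.

\bibitem[CGG+21]{CGG21}
Z.~Chen, A.~Galanis, L.~A. Goldberg, W.~Perkins, J.~Stewart, and E.~Vigoda.
Fast algorithms at low temperatures via Markov chains.
\emph{Random Structures Algorithms}, 2021.

\bibitem[CLY23]{CLY23}
X.~Chen, J.~Liu, and Y.~Yin. Uniqueness and rapid mixing in the bipartite
hardcore model. In \emph{FOCS}, 2023. arXiv:2305.00186.

\bibitem[CP20]{CP20}
S.~Cannon and W.~Perkins. Counting independent sets in unbalanced bipartite
graphs. In \emph{SODA}, 2020.

\bibitem[DGGJ04]{DGGJ04}
M.~Dyer, L.~A. Goldberg, C.~Greenhill, and M.~Jerrum. The relative complexity
of approximate counting problems. \emph{Algorithmica}, 2004.

\bibitem[FGKP23]{FGKP23}
T.~Friedrich, A.~G\"obel, M.~S. Krejca, and M.~Pappik. Polymer dynamics via
cliques: new conditions for approximations. \emph{Theoret. Comput. Sci.}, 2023.

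\bibitem[GS26]{GS26}
A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium
disagreements. arXiv:2611.08416, 2026.

\bibitem[HJL+26]{HJL26}
Y.~He, T.~Jiang, Z.~Lei, S.~Wang, and C.~Zhang. Understanding simulated
annealing: from weak Poincar\'e inequalities to a discrete optimal transport
framework. arXiv:2605.05877, 2026.

\bibitem[HPR20]{HPR20}
T.~Helmuth, W.~Perkins, and G.~Regts. Algorithmic Pirogov--Sinai theory.
\emph{Probab. Theory Related Fields}, 2020.

\bibitem[JKP20]{JKP20}
M.~Jenssen, P.~Keevash, and W.~Perkins. Algorithms for \#BIS-hard problems on
expander graphs. \emph{SIAM J. Comput.}, 2020.

\bibitem[JPP23]{JPP23}
M.~Jenssen, W.~Perkins, and A.~Potukuchi. Approximately counting independent
sets in bipartite graphs via graph containers.
\emph{Random Structures Algorithms}, 2023.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial
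structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 1986.

\bibitem[Kah01]{Kah01}
J.~Kahn. An entropy approach to the hard-core model on bipartite graphs.
\emph{Combin. Probab. Comput.}, 2001.

\bibitem[KOT26]{KOT26}
N.~Kocurek, S.~Oveis Gharan, and D.~Tjowasi. Sampling from the hardcore model
on random regular bipartite graphs above the uniqueness threshold.
arXiv:2604.21847, 2026.

\bibitem[LL15]{LL15}
J.~Liu and P.~Lu. FPTAS for \#BIS with degree bounds on one side. In
\emph{STOC}, 2015.

\bibitem[LLY13]{LLY13}
L.~Li, P.~Lu, and Y.~Yin. Correlation decay up to uniqueness in spin systems.
In \emph{SODA}, 2013.

\bibitem[LLZ14]{LLZ14}
J.~Liu, P.~Lu, and C.~Zhang. The complexity of ferromagnetic two-spin systems
with external fields. In \emph{RANDOM}, 2014.

\bibitem[LY26]{LY26}
J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time.
arXiv:2611.06657, 2026.

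\bibitem[NP26]{NP26}
I.~Narang and W.~Perkins. The hard-core model on bipartite spectral expanders:
counting and sampling at all fugacities. arXiv:2608.03848, 2026.

\bibitem[Wei06]{Wei06}
D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC},
2006.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:cost}}\label{sec:app-cost}

\begin{proof}
Keep marks for $X$ and $\Gamma(B)$, and keep the counter
$|\Gamma(u)\setminus X|$ for each $u\in L$. Once $y$ is selected, one pass over
its neighbors computes both transition probabilities. A second pass updates the
marks and counters.

To select $y$, place the vertices of $\Gamma(B)$ in a queue as they become
blocked. Read their adjacency lists in this order, resuming where the previous
search stopped and skipping entries in $X$. Each entry is read once. It
corresponds to an edge whose endpoint in $R$ is in $X$ or is the current vertex
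$y$. A walk that visits $k$ nodes therefore takes time $O((k+1)D_{\max})$,
including the time to undo its changes afterwards. By
Theorem~\ref{thm:estimate}, $\mathbb Ek\le1/\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(iii)}\label{sec:app-fptas}

\begin{proof}
We truncate the recursion, as in the correlation-decay
method~\cite{Wei06,LLY13}. Put $x(U,v)=\ln(\Xi(U)/\Xi(U\setminus\{v\}))$. With
$y_i$ and $U_i$ as in $\textsc{Contour}$, equation~\eqref{eq:decomposition}
becomes
\[
 x(U,v)=\ln\Bigl(1+\sum_{\gamma:\ v\in\gamma\subseteq U}
 w(\gamma)\exp\Bigl(-\sum_ix(U_i,y_i)\Bigr)\Bigr).
\]
In particular, $0\le x(U,v)\le2\eps\le1$. Set $x_0=0$. For an integer $t\ge1$,
define $x_t$ by the same formula, but keep only contours with $\|\gamma\|\le t$
and use $x_{t-\|\gamma\|}$ in the inner sum.

We claim that $|x_t-x|\le e^{-\eps t/4}$. This holds for $t=0$. The functions
$\ln(1+y)$ and $e^{-y}$ are $1$-Lipschitz on $[0,\infty)$. By induction, a
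retained contour therefore contributes an error of at most
$w(\gamma)\|\gamma\|e^{-\eps(t-\|\gamma\|)/4}$. An omitted contour contributes
at most $w(\gamma)$, which is bounded by the same expression. Using
$k\le\frac4{3e\eps}e^{3\eps k/4}$ and~\eqref{eq:moments}, we get
\[
 |x_t-x|\le e^{-\eps t/4}\sum_{\gamma\ni v}
 w(\gamma)\|\gamma\|e^{\eps\|\gamma\|/4}
 \le\frac8{3e}\,e^{-\eps t/4}\le e^{-\eps t/4}.
\]

By Lemma~\ref{lem:leaves}, at most $2^k$ contours through $v$ have
$\|\gamma\|=k$. Those with $\|\gamma\|\le t$ can be listed in time
$2^t\poly(N)$. The number $n_t$ of calls needed for one value of $x_t$
satisfies $n_0=1$ and $n_t\le1+\sum_{k=1}^tk2^kn_{t-k}$. Since
$\sum_{k\ge1}k4^{-k}=4/9$, induction gives $n_t\le8^t$.

Finally, $\ln\Xi(R)$ is a sum of $|R|$ values of $x$. Taking
$t=\lceil(4/\eps)\ln(N/\tau)\rceil$ determines it within $\tau$, in time
$16^t\poly(N)=(N/\tau)^{O(1/\eps)}$.
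\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:app-lower}

\begin{proof}
Put $g=D-d$, and take $2^g$ disjoint copies of $K_{D,d}$, each with its $D$
vertices in $L$. Since $2^g\ge4D$, we have $N=2^g(D+d)\le2^{2g}$. Under
$\pi_1$, each copy independently has an occupied vertex in $R$ with probability
\[
 \frac{2^d-1}{2^D+2^d-1}\ge\frac{2^{-g}}3 .
\]
Thus $\pi_1(B\ne\varnothing)\ge1-e^{-1/3}>1/4$.

Couple the annealing process with the process that ignores all updates in $R$.
In the second process, $A$ is a uniform subset of $L$ at every time, and its
evolution is independent of the updates in $R$. The two processes agree until
an update selects a vertex of $R$ with no neighbor in $A$. In the second
process, the expected number of such updates up to time $T$ is at most
$T2^{-D}$. Hence $\nu_T(B\ne\varnothing)\le T2^{-D}$. An error of at most $1/8$
therefore requires $T\ge2^D/8\ge N^{D/(2g)}/8$.
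\end{proof}

\end{document}
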